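# Certificate-Free Discretization of Accelerated Optimization Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that the worst-case guarantees of accelerated optimization flows pass to discrete time automatically. We consider inertial flows with arbitrary time-varying friction and memory, and one explicit discretization that uses a single gradient per step of length of order $1/\sqrt L$. It contains Nesterov's method and its proximal version. The main result is a backward error analysis at this stepsize. Up to an error that is uniform in the objective and the dimension, every run of the algorithm is an exact trajectory of the same flow, for another convex objective in a larger space. The construction stores the energy lost by the discretization in fast oscillations of small amplitude. It follows that a guarantee holds for the flow on all smooth convex, or strongly convex, functions if and only if it holds asymptotically for the algorithm, with the same constants. No Lyapunov function is needed. We also deduce that no such flow of unit mass has a decay exponent above $\sqrt{2\mu}$ on $\mu$-strongly convex functions, and this bound is sharp.

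## I. Introduction

Differential equations are now a standard tool for designing accelerated optimization methods. However, a theorem about a flow is not yet a theorem about an algorithm. Acceleration requires time steps of order $1/\sqrt L$, where $L$ is the Lipschitz constant of the gradient. At this scale the classical error bounds of numerical analysis grow exponentially with the number of steps. The usual remedy is to guess a discrete analogue of the flow's Lyapunov function and redo the proof. This leaves open whether the behavior of the flow itself implies anything about the algorithm. Here we prove that it does.

### Literature Review

Momentum methods originate with Polyak [1] and Nesterov [2]. Their study through continuous-time limits was revived in [3] and extended to large families of flows in [4]. The choice of integrator is known to matter [5]. In particular, Polyak's discretization fails to accelerate on smooth strongly convex functions under every constant tuning [6].

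Positive results are mostly of two kinds. The first kind assumes bounds on higher derivatives, as for Runge–Kutta [7] and Verlet [8] integrators. The second starts from a Lyapunov function of the flow and builds a scheme that respects it [9]–[11]. Vaquero, Mestres, and Cortés [12] follow the second route, with displaced gradients and triggered stepsizes. They identify the discretization of flows without loss of acceleration as the outstanding question of the area.

The closest work to ours is by Pasechnyuk-Vilensky and Takáč [13]. For the heavy-ball flow with constant friction, they compute the worst-case exponent of the flow, whose upper bound is due to [14], and that of a family of momentum methods. They find that the two agree in the limit when the gradient is extrapolated by more than half a step, and that acceleration fails below this value. Their method is spectral and relies on time invariance and explicit certificates. Lower bounds for classes of time-normalized flows appear in [15].

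Our proof borrows three ideas. Orthogonal sums of spirals with spread frequencies are used as counterexamples in [13], which credits spiral mixtures to earlier work, including that of Pokutta and Stellato. Representing dissipation by a bath of oscillators is classical in physics [16]. Absorbing a defect with small fast spirals goes back to Nash [17].

### Statement of Contributions

Our first contribution is a realization theorem. It shows that a curve which nearly satisfies the convexity inequalities, and does not create energy, is close to an exact trajectory of the flow in a larger space.

Our second contribution shows that the iterates of a displaced-gradient discretization form such a curve, for every convex objective. The errors are uniform in the objective and the dimension. The result also covers composite nonsmooth objectives.

Our third contribution is the resulting equivalence between the guarantees of flows and those of algorithms. It applies to time-varying flows with memory, whether or not their rate or a Lyapunov function is known. Used in one direction, it converts convergence rates of flows into rates of algorithms. Used in the other, it converts oracle lower bounds into a sharp speed limit for flows.

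## II. Preliminaries

### A. Notation

We identify $\mathbb C^m$ with $\mathbb R^{2m}$ and write $\langle\cdot,\cdot\rangle$ for the real scalar product. For $0\le\mu\le L$, the class $\mathcal S_{\mu,L}$ consists of the $\mu$-strongly convex functions with $L$-Lipschitz gradient, on Euclidean spaces of any dimension. We set $\mathcal S_\mu=\bigcup_L\mathcal S_{\mu,L}$. Objectives are assumed to have a minimizer $x_*$. We write $\operatorname{prox}_{\psi}(y)=\arg\min_x\{\psi(x)+\frac12\|x-y\|^2\}$.

### B. Smooth Convex Interpolation

We use the following extension theorem. Its version for finite sets is in [19].

**Theorem II.1** ([18]). *Let $(X_a,G_a,F_a)\in\mathbb R^n\times\mathbb R^n\times\mathbb R$ be any family such that, for some $L'>0$ and all $a,b$,*
$$F_b-F_a-\langle G_a,X_b-X_a\rangle\ge\tfrac1{2L'}\|G_b-G_a\|^2 .$$
*Then there is a convex $F$ with $L'$-Lipschitz gradient such that $F(X_a)=F_a$ and $\nabla F(X_a)=G_a$ for all $a$.*

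We also use the Fejér–Jackson inequality [20]: $\sum_{j=1}^m\sin(j\vartheta)/j>0$ for $0<\vartheta<\pi$.

## III. Problem Statement

The state $p=(x,v,\xi)$ consists of a position, a velocity, and $r\ge0$ memory variables $\xi=(\xi^1,\dots,\xi^r)$, all in $\mathbb R^n$. We write $\xi-x$ for $(\xi^i-x)_i$ and consider the flow
$$
\dot x=v,\qquad \dot v=u(t,p)-\nabla f(x),\qquad \dot\xi=A(t)(\xi-x),\tag{1}
$$
where
$$u(t,p)=-\gamma(t)v+c(t)^T(\xi-x).$$
The coefficients $\gamma\in\mathbb R$, $c\in\mathbb R^r$, and $A\in\mathbb R^{r\times r}$ are $C^1$. They and their derivatives are bounded by a constant $\Gamma\ge1$. A state is *at rest* if $v=0$ and every $\xi^i=x$. We let $p_*$ be the state at rest at $x_*$.

With $r=0$, the model contains the heavy-ball flow and the flow of [3] started at a positive time. The memory variables allow for anchoring terms and friction with memory. A smooth positive gain $\beta(t)$ in front of the gradient, as in the Euclidean flows of [4], is removed by the change of time $dt'=\sqrt{\beta}\,dt$. Unit mass is therefore only a normalization.

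We discretize (1) for an objective $P=f+\psi$, where $f\in\mathcal S_{\mu,L}$ and $\psi$ is proper, closed, and convex. For the flow we always take $P=f$.

> **Algorithm 1: Displaced-Gradient Discretization**
>
> Given $h>0$, $\tau\in(\frac12,1]$, and $p_0$ with $P(x_0)<\infty$, set $t_k=kh$ and $u_k=u(t_k,p_k)$, and iterate:
>
> 1. $y_k=x_k+hv_k+\tau h^2u_k$
> 2. $x_{k+1}=\operatorname{prox}_{\tau h^2\psi}\big(y_k-\tau h^2\nabla f(y_k)\big)$ and $g_k=(y_k-x_{k+1})/(\tau h^2)$
> 3. $v_{k+1}=v_k+h(u_k-g_k)$
> 4. $\xi_{k+1}=\xi_k+hA(t_k)(\xi_k-x_k)$

If $\psi=0$, then $g_k=\nabla f(y_k)$. For $r=0$ and $\tau=1$, this is Nesterov's method, or its proximal version [21], with momentum $1-h\gamma(t_k)$.

We fix $\tau$ and a number $\ell<1$. A run is *admissible* if $h\le1/\Gamma$ and one of the following holds:

- **(S)** $\psi=0$ and $\tau h^2L\le1$;
- **(C)** $\tau=1$ and $h^2L\le\ell$.

We measure the size of a state by
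$$\mathcal E(p)=P(x)-P(x_*)+\|p-p_*\|^2 .$$
A *guarantee* is an inequality $J(p(0),p(T))\le0$, where
$$
J(p,p')=a\big(P(x')-P(x_*)\big)+Q(p'-p_*)-b\big(P(x)-P(x_*)\big)-Q_0(p-p_*).\tag{2}
$$
Here $a,b\in\mathbb R$, and $Q,Q_0$ are linear combinations of scalar products of the components of the state. We require only that the coefficient of $\|v\|^2$ in $Q$ be nonnegative. This covers the usual bounds on function values, distances, and energies.

Suppose that a guarantee holds for (1) on all of $\mathcal S_\mu$, and that nothing is known about its proof. We ask whether it must hold for Algorithm 1.

## IV. Realization of Dissipative Curves by Exact Flows

The flow obeys an exact energy balance, whereas the algorithm loses energy. In this section we show that the lost energy can be hidden in extra coordinates. We denote the hidden energy by $E$. It also relaxes the convexity inequalities by the amount $2E$.

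**Theorem IV.1** (Realization of dissipative curves). *Let $g:[0,T]\to\mathbb R^n$ be bounded and measurable, and let $p$ solve (1) with $g(t)$ in place of $\nabla f(x)$. Let $\Phi,E$ be continuous functions with*
$$
\Phi(t)+E(t)=\Phi(0)+E(0)+\int_0^t\big(\langle g,v\rangle-2\gamma E\big).\tag{3}
$$
*Assume that, for some $\delta>0$ and all $s,t\in[0,T]$,*
$$
\Phi(s)-\Phi(t)-\langle g(t),x(s)-x(t)\rangle-\tfrac\mu2\|x(s)-x(t)\|^2+2E(t)\ge\delta,\tag{4a}
$$
$$
-\Phi(t)+\langle g(t),x(t)\rangle-\tfrac\mu2\|x(t)\|^2+2E(t)\ge\delta,\tag{4b}
$$
$$
\Phi(s)-\tfrac\mu2\|x(s)\|^2\ge\delta.\tag{4c}
$$
*Then, for every $\eta>0$, there are $m$, a function $F\in\mathcal S_\mu$ on $\mathbb R^n\times\mathbb C^m$ with $\min F=F(0)=0$, and a solution $(p^{\rm I},p^{\rm II})$ of (1) for $F$, with position $X$, such that:*

*(i) $p^{\rm I}(0)=p(0)$, the state $p^{\rm II}(0)$ is at rest at a point of norm at most $\eta$, and $|F(X(0))-\Phi(0)-E(0)|\le\eta$;*

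*(ii) for $t\in[\eta,T]$, we have $\|p^{\rm I}(t)-p(t)\|\le\eta$ and $|F(X(t))-\Phi(t)|\le\eta$;*

*(iii) for $t\in[\eta,T]$, the position and memory of $p^{\rm II}(t)$ have norm at most $\eta$, and $|\frac12\|v^{\rm II}(t)\|^2-E(t)|\le\eta$.*

*Proof.* **Step 1: smoothing.** Taking $s=t$ in (4a) gives $E\ge\delta/2$. For small $\rho>0$, replace $g(t)$ by
$$\int_0^1g\big((1-\rho)t+\rho T\sigma\big)\,d\sigma .$$
This function is Lipschitz and converges to $g$ in $L^1$ as $\rho\to0$. Replace $E$ by a uniformly close smooth function that is constant near $0$. Recompute $p$ from (1) and $\Phi$ from (3), with the same initial values. They change by a uniformly small amount.

The inequalities (4) are affine in $g(t)$, and their other terms are uniformly continuous. They therefore persist with a smaller $\delta$. We may thus assume that $g$ is Lipschitz and that $E$ is smooth and constant near $0$. In the rest of the proof, $O(\cdot)$ refers to $m\to\infty$, uniformly in time.

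**Step 2: the oscillators.** Define
$$
e(t)=\frac1{\sqrt m}\Big(\frac Tj\,\mathrm e^{\mathrm ijt/T}\Big)_{j=1}^m,\qquad 
D(z)=\frac1m\sum_{j=1}^m\cos\frac{jz}T .
$$
Then $\|e\|=O(m^{-1/2})$, $\|\dot e\|=1$, $\|\ddot e\|=O(m)$, and $\|e^{(3)}\|=O(m^2)$. Moreover,
$$
\langle e,\dot e\rangle=\langle\dot e,\ddot e\rangle=0,\qquad\langle\ddot e(t),e(s)\rangle=-D(s-t).
$$
Let $\alpha=\sqrt{2E}$ and $w=\alpha e$. Let $\zeta$ solve $\dot\zeta=A(\zeta-w)$ with every $\zeta^i(0)=w(0)$, so that $\zeta=O(m^{-1/2})$. The triple $(w,\dot w,\zeta)$ solves (1) with the gradient replaced by
$$
q=-\ddot w-\gamma\dot w+c^T(\zeta-w)=-\alpha\ddot e-(2\dot\alpha+\gamma\alpha)\dot e+O(m^{-1/2}).
$$
Differentiating the definition of $q$ gives $\dot q=-\alpha e^{(3)}+O(m)$. Since $\dot w=\alpha\dot e+\dot\alpha e$, we also have
$$
\langle q,\dot w\rangle=-\dot E-2\gamma E+O(m^{-1/2}),\tag{5}
$$
$$
\langle q(t),w(s)\rangle=\alpha(t)\alpha(s)D(s-t)+O(m^{-1/2}).\tag{6}
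$$
Set $Z=(x,w)$, $G=(g,q)$, and $\Psi(t)=\Phi(0)+\int_0^t\langle G,\dot Z\rangle$. By (3) and (5), $\Psi=\Phi+O(m^{-1/2})$.

**Step 3: convexity.** Let $\Delta=m|s-t|/T$ and
$$
B(t,s)=\Psi(s)-\Psi(t)-\langle G(t),Z(s)-Z(t)\rangle-\tfrac\mu2\|Z(s)-Z(t)\|^2 .
$$
By (4a) and (6),
$$B(t,s)\ge\delta-\alpha(t)\alpha(s)D(s-t)-O(m^{-1/2}).$$
Summing the geometric series gives $|D(s-t)|\le\pi/\Delta$. Hence there is $\Delta_0$, independent of $m$, such that $B\ge\delta/2$ when $\Delta\ge\Delta_0$ and $m$ is large.

Suppose now that $\Delta\le\Delta_0$. For $z$ between $t$ and $s$ we have $|z-t|=O(1/m)$, so
$$
q(z)-q(t)=-\alpha(t)\big(\ddot e(z)-\ddot e(t)\big)+O(m|z-t|),\qquad
\dot w(z)=\alpha(t)\dot e(z)+O(m^{-1/2}).
$$
Their scalar product is $\alpha(t)^2\langle\ddot e(t),\dot e(z)\rangle+O(m^{3/2}|z-t|)$. Since $g$ is Lipschitz,
$$
\begin{aligned}
B(t,s)&=\int_t^s\langle G(z)-G(t),\dot Z(z)\rangle\,dz+O((s-t)^2)\\
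&=\alpha(t)^2\big(1-D(s-t)\big)+O\big(m^{3/2}(s-t)^2\big).
\end{aligned}
$$
The ratio $(1-D(s-t))/\Delta^2$ is a Riemann sum. It converges uniformly on $0<\Delta\le\Delta_0$ to $(1-\Delta^{-1}\sin\Delta)/\Delta^2$, which is bounded away from zero there. The first term is thus at least a positive multiple of $m^2(s-t)^2$, and it dominates the second.

Fix $m$ large. We have shown that $B(t,s)\ge c_1(s-t)^2$ for all $s,t$, with some $c_1>0$. By (4b), (4c), and (6), we also have
$$
-\Psi+\langle G,Z\rangle-\tfrac\mu2\|Z\|^2\ge\tfrac\delta2,\qquad \Psi-\tfrac\mu2\|Z\|^2\ge\tfrac\delta2 .
$$
The function $G-\mu Z$ is bounded and Lipschitz. Hence the triples
$$\big(Z(t),\ G(t)-\mu Z(t),\ \Psi(t)-\tfrac\mu2\|Z(t)\|^2\big),$$
together with $(0,0,0)$, satisfy the hypothesis of Theorem II.1 for some finite $L'$. Add $\frac\mu2\|\cdot\|^2$ to the interpolant. This gives $F_0\in\mathcal S_\mu$ with $\min F_0=F_0(0)=0$, $F_0(Z)=\Psi$, and $\nabla F_0(Z)=G$. So $Z$ is an exact trajectory of (1) for $F_0$.

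**Step 4: starting the oscillators at rest.** Let $d=(0,\dot e(0))$, which is a unit vector. Then $\dot Z(0)=(v(0),0)+\alpha(0)d$, and
$$
\langle d,Z(t)\rangle=\frac{\alpha(t)T}m\sum_{j=1}^m\frac{\sin(jt/T)}j .
$$
This function vanishes at $0$ with positive derivative. It is positive on $(0,T]$ by the Fejér–Jackson inequality.

For large $\Omega$, set
$$F=F_0+\tfrac{\Omega^2}2\min\{\langle d,\cdot\rangle,0\}^2 .$$
Then $F\in\mathcal S_\mu$ and $\min F=F(0)=0$. Start the flow of $F$ with first block $p(0)$ and second block at rest at $w(0)-\alpha(0)\dot e(0)/\Omega$. The initial value of $F$ tends to $\Phi(0)+E(0)$ as $\Omega\to\infty$.

Use the time $\Omega t$ and the variable $\chi=\Omega\langle d,X\rangle$. The system is then an $O(1/\Omega)$ perturbation of $\chi''=-\min\{\chi,0\}$, with all other variables constant. The unperturbed solution with $\chi(0)=-\alpha(0)$ and $\chi'(0)=0$ crosses zero at time $\pi/2$, and then keeps the speed $\alpha(0)$.

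Consequently, at $t=2/\Omega$ we have $\langle d,X\rangle>0$, and the state tends to the initial state of the trajectory $Z$. In this half-space $F=F_0$. By continuous dependence on initial data and the sign properties of $\langle d,Z\rangle$, the solution stays there on $[2/\Omega,T]$. On that interval it converges uniformly to the trajectory $Z$. Taking $m$ and then $\Omega$ large proves (i)–(iii). ∎

**Remark IV.2** (The exponent $2/3$). Take $p\equiv0$, $g\equiv0$, and $\Phi=(2-\epsilon)E$ with $E>0$ and small $\epsilon>0$. Then (4) holds, and (3) reads $(3-\epsilon)\dot E=-2\gamma E$. So no flow (1) can guarantee a decay of $\mathcal E$ faster than $\exp(-\frac23\int\gamma)$, whatever its memory. For constant friction and $r=0$, this barrier is found in [13], [14]. •

## V. Backward Error Analysis of the Discretization

Here we show that the iterates of Algorithm 1 satisfy the hypotheses of Theorem IV.1. We translate so that $x_*=0$ and $P(0)=0$, and write $P_k=P(x_k)$. Given a horizon $T_0$, all constants in this section depend only on $T_0,\Gamma,r,\mu,\tau,\ell$. In particular, they do not depend on $L$, $n$, or the objective.

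### A. Energy Dissipation

The next result collects standard estimates. Its proof is in the Appendix.

**Proposition V.1** (Energy estimate). *Every admissible run has the following properties.*

*(i) For all $z$ and $k\ge0$,*
$$
P(z)\ge P_{k+1}+\langle g_k,z-x_{k+1}\rangle+\tfrac\mu2\|z-y_k\|^2-\tfrac{\tau h^2}2\|g_k\|^2 .\tag{7}
$$

*(ii) There are a constant $\theta>0$ and numbers $\varphi_k\in[P_k,\,P_k+h^2\|g_{k-1}\|^2]$ such that $H_k=\varphi_k+\frac12\|v_k\|^2$ satisfies, for $k\ge1$,*
$$
H_{k+1}-H_k\le h\langle u_k,v_k\rangle-\theta h^2\|g_k\|^2+Ch^2\|u_k\|^2 .\tag{8}
$$

*(iii) If $kh\le T_0$, then $\mathcal E(p_k)+\sum_{l\le k}h^2\|g_l\|^2\le C\mathcal E(p_0)$.*

### B. Shadowing by an Exact Trajectory

At the largest admissible stepsize, one step can dissipate a fixed fraction of the energy. We spread this loss by stacking $M$ consecutive iterates in orthogonal spaces. Set
$$
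\mathbf p_k=\tfrac1{\sqrt M}(p_k,\dots,p_{k+M-1}),\qquad \overline P_k=\tfrac1M\sum_{j=0}^{M-1}P_{k+j},
$$
and use a bar for the same average of other sequences. The choice $M=1$ gives the iterates themselves.

**Theorem V.2** (Shadowing of the iterates). *Consider an admissible run, scaled so that $\mathcal E(p_0)=1$. Let $N,M\ge1$ satisfy $Nh\le T_0$ and $Mh\le1$. Put*
$$
\varepsilon=Mh+\min\{1/M,\,h\sqrt L\}\ \text{ in case (S)},\qquad \varepsilon=Mh+1/M\ \text{ in case (C)}.
$$
*There are $F\in\mathcal S_\mu$ on $\mathbb R^{nM}\times\mathbb C^m$, with $\min F=F(0)=0$, and an exact solution $(p^{\rm I},p^{\rm II})$ of (1) for $F$, with position $X$, such that for $0\le k\le N$:*

*(i) $\|p^{\rm I}(t_k)-\mathbf p_k\|\le C\varepsilon$ and $|F(X(t_k))-\overline P_k|\le C\varepsilon$;*

*(ii) the position and memory of $p^{\rm II}(t_k)$ are $O(\varepsilon)$, its velocity is $O(1)$, and $p^{\rm II}(0)$ is at rest.*

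*If $M=1$ and $p_0$ is at rest, then the solution starts at rest.*

*Proof.* **Step 1: negligible sequences.** Let $G_k=1+\|g_k\|+\|g_{k-1}\|$, with $g_{-1}=0$. Apply Proposition V.1(iii) with horizon $T_0+3$. On the indices used below, $p_k$, $u_k$, $P_k$, and $\sum_kh^2G_k^2$ are all $O(1)$. Note also that
$$
x_{k+1}=x_k+hv_k+\tau h^2(u_k-g_k).\tag{9}
$$
In particular, $x_{k+1}-x_k$ and $y_k-x_k$ are $O(h)$.

Call a sequence $(a_k)$ *negligible* if $a_k=O(1)$ and $\overline a_k=O(\varepsilon)$ for all $k$. We claim that the following sequences are negligible:
$$
h^2G_k^2,\qquad P_{k+1}-P_k,\qquad\|v_{k+1}\|^2-\|v_k\|^2,\qquad h\langle g_k,v_k\rangle.\tag{10}
$$
The first has bounded sum, and the next two telescope. Their averages are therefore $O(1/M)$.

In case (S), we have $f(y_k)\le P_{k+1}+h^2\|g_k\|^2=O(1)$. The inequality $\|\nabla f\|^2\le2Lf$ shows that the gradients at $x_k$ and $y_k$ are $O(\sqrt L)$. So each term of the first three sequences is also $O(h\sqrt L+h)$.

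The last sequence is negligible because
$$h\langle g_k,v_k\rangle=\tfrac12\big(\|v_k\|^2-\|v_{k+1}\|^2\big)+O(h+h^2G_k^2).$$

**Step 2: the curve.** Let $\tilde v$ be the piecewise linear function with $\tilde v(t_k)=v_k$. By (9), it has a primitive $\tilde x$ with $\tilde x(t_k)=x_k-(\tau-\frac12)hv_k$. For $0\le j<M$, put
$$x^{(j)}(t)=\tilde x(t+jh),\qquad v^{(j)}(t)=\tilde v(t+jh).$$
Let $\xi^{(j)}$ solve the memory equation in (1), with input $x^{(j)}$ and initial value $\xi_j$. Define
$$u^{(j)}=u(t,p^{(j)}),\qquad g^{(j)}=u^{(j)}-\dot v^{(j)},$$
using right derivatives. Stack these $M$ copies with the factor $M^{-1/2}$. The resulting curve $\mathbf p(t)$ solves (1) on $[0,Nh]$ with the stacked force $\mathbf g(t)$ in place of the gradient.

Write $t=t_k+\sigma h$ with $\sigma\in[0,1)$, and let $l=k+j$. Gronwall's inequality gives $\xi^{(j)}(t)=\xi_l+O(Mh)$, and hence $\mathbf p(t_k)=\mathbf p_k+O(Mh)$. Since $v^{(j)}(t)=v_l+\sigma h(u_l-g_l)$, we obtain
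$$
u^{(j)}(t)=u_l+\gamma(t)\sigma h\,g_l+O(Mh),\qquad
g^{(j)}(t)=\big(1+\gamma(t)\sigma h\big)g_l+O(Mh).\tag{11}
$$

Let $\Phi$ be the piecewise linear function with $\Phi(t_k)=\overline P_k+C_0\varepsilon$. We have $P_l\ge\frac\mu2\|x_l\|^2$ and $x^{(j)}(t)=x_l+O(h)$. So we can fix $C_0$ such that (4c) holds with $\delta=\varepsilon$. By (10), $\Phi(t)=\overline P_k+O(\varepsilon)$.

**Step 3: approximate convexity.** Take a second time $s=t_{k'}+\sigma'h$, and let $l'=k'+j$. The numbers $\lambda=\sigma-\tau+\frac12$ and $\lambda'=\sigma'-\tau+\frac12$ lie in $[-1,1]$. From (9),
$$
\begin{aligned}
x^{(j)}(t)&=x_{l+1}+(\lambda-1)hv_l+O(h^2G_l),\\
x^{(j)}(s)&=\tfrac{1+\lambda'}2x_{l'+1}+\tfrac{1-\lambda'}2x_{l'-1}+O(h^2G_{l'}).
\end{aligned}
$$
When $l'=0$, we set $x_{-1}=x_0$, and the last remainder is $O(h)$ instead.

Apply (7) with index $l$ at $z=x_{l'\pm1}$, and take the convex combination above. This yields
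$$
\langle g_l,x^{(j)}(s)-x^{(j)}(t)\rangle\le P_{l'}-P_l-\tfrac\mu2\|x^{(j)}(s)-x^{(j)}(t)\|^2+R_j,\tag{12}
$$
where
$$
\begin{aligned}
R_j={}&\tfrac{1+\lambda'}2(P_{l'+1}-P_{l'})-\tfrac{1-\lambda'}2(P_{l'}-P_{l'-1})-(P_{l+1}-P_l)\\
&+(1-\lambda)h\langle g_l,v_l\rangle+C\big(h+h^2G_l^2+h^2G_{l'}^2+\mathbf 1_{l'=0}\,h\|g_l\|\big).
\end{aligned}
$$
The numbers $\lambda,\lambda'$ do not depend on $j$. The indicator is nonzero for at most one $j$, and that term is $O(1)$, and also $O(h\sqrt L)$ in case (S). By (10), $R_j=O(1)$ and $M^{-1}\sum_jR_j=O(\varepsilon)$.

The right side of (12) is bounded, and the factor $1+\gamma(t)\sigma h$ in (11) is nonnegative and equal to $1+O(h)$. Multiplying (12) by this factor, we may replace $g_l$ by $g^{(j)}(t)$ at a cost $O(Mh)$. Averaging over $j$ shows that the left side of (4a), without the term $2E$, is at least $-C_1\varepsilon$. The same argument with $z=0$ gives this bound for (4b).

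**Step 4: the hidden energy.** Let
$$\Lambda(t)=\int_0^t\langle\mathbf g,\mathbf v\rangle-\Phi(t)+\Phi(0),\qquad \mathcal H=\Phi+\tfrac12\|\mathbf v\|^2 .$$
Since $\mathbf g=\mathbf u-\dot{\mathbf v}$, for $t\le s$ we have
$$
\Lambda(s)-\Lambda(t)=\mathcal H(t)-\mathcal H(s)+\int_t^s\langle\mathbf u,\mathbf v\rangle .\tag{13}
$$
In particular, $\Lambda=O(1)$. By (10) and the bounds on $\varphi_k$,
$$\mathcal H(t)=\overline H_{k+1}+O(\varepsilon),\qquad \mathcal H(s)=\overline H_{k'+1}+O(\varepsilon).$$
By (11), the integral of $\langle u^{(j)},v^{(j)}\rangle$ over a full step with index $l$ equals
$$h\langle u_l,v_l\rangle+O(Mh^2+h^2\|g_l\|).$$
By Young's inequality and (8), this is at least $H_{l+1}-H_l-CMh^2$ for $l\ge1$. Sum over $k+j<l\le k'+j$ and average over $j$. The steps at the two ends change the integral by $O(h)$. Substituting in (13) gives
$$
\Lambda(s)-\Lambda(t)\ge-C\varepsilon\qquad(t\le s).\tag{14}
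$$

Define $E$ by $E(t)=E(0)+\Lambda(t)-2\int_0^t\gamma E$, which is (3). By (14), $\Lambda$ differs by $O(\varepsilon)$ from its running maximum. The running maximum is nondecreasing and vanishes at $0$, so its contribution to $E$ is nonnegative by variation of constants. The difference contributes $O(\varepsilon)$. Hence
$$E(t)\ge \mathrm e^{-2\Gamma T_0}E(0)-C\varepsilon .$$
Choose $E(0)=C_2\varepsilon$, with $C_2$ so large that $2E\ge(C_1+1)\varepsilon$. Then (4) holds with $\delta=\varepsilon$, and $E=O(1)$. Theorem IV.1 with $\eta=h$ gives (i) and (ii). If $M=1$ and $p_0$ is at rest, then $\mathbf p(0)=p_0$, which proves the last assertion. ∎

**Remark V.3** (Role of the stepsize conditions). The condition $\tau>\frac12$ provides the dissipation in (8). Its threshold cannot be lowered: below one half, heavy-ball discretizations do not accelerate although the flow does [13]. •

## VI. Transfer of Convergence Guarantees

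### A. Finite-Horizon Guarantees

We can now answer the question of Section III.

**Theorem VI.1** (Equivalence of continuous and discrete guarantees). *Let $T>0$ and let $J$ be as in (2). The following statements are equivalent.*

*(i) $J(p(0),p(T))\le0$ for every $f\in\mathcal S_\mu$ and every solution of (1).*

*(ii) There is $C$ such that every admissible run in case (S) with $h=T/N$ satisfies*
$$J(p_0,p_N)\le C\,h(1+\sqrt L)\,\mathcal E(p_0).$$

*(iii) There is $C$ such that every admissible run with $h=T/N$ satisfies, for $M=\lfloor h^{-1/2}\rfloor$,*
$$\frac1M\sum_{j=0}^{M-1}J(p_j,p_{N+j})\le C\sqrt h\;\mathcal E(p_0).$$

*Statements (i) and (ii) remain equivalent if both are restricted to initial states at rest.*

*Proof.* Assume (i). If $\mathcal E(p_0)=0$, the run is stationary. Otherwise normalize $\mathcal E(p_0)=1$, and apply (i) to the exact solution given by Theorem V.2.

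The forms $Q$ and $Q_0$ are additive over orthogonal blocks. The first block and the function values contribute $M^{-1}\sum_jJ(p_j,p_{N+j})+O(\varepsilon)$. The second block contributes $O(\varepsilon)$ plus a nonnegative multiple of $\|v^{\rm II}(T)\|^2$. Hence
$$\frac1M\sum_{j=0}^{M-1}J(p_j,p_{N+j})\le C\varepsilon .$$
Taking $M=1$ gives (ii), also in the version at rest. Taking $M=\lfloor h^{-1/2}\rfloor$ gives (iii).

Conversely, fix $f\in\mathcal S_\mu$ and an initial state, and let $h\to0$. The run is eventually admissible. Algorithm 1 is a consistent one-step method for a globally Lipschitz equation, so its iterates converge to the flow uniformly on bounded intervals. Either (ii) or (iii) then gives (i). ∎

Statement (ii) concerns individual iterates. Its error is as small as desired when $h\sqrt L$ is a small constant and $L$ is large. Statement (iii) allows the full stepsize, for instance $h=1/\sqrt L$ in Nesterov's method, and its error tends to zero as $L\to\infty$. In both cases the number of gradient evaluations is $O(T\sqrt L)$. By convexity, a bound on the mean of $P(x_{N+j})$ also bounds $P$ at the mean of these iterates.

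### B. Convergence Rates

The next result extends the transfer to infinite horizons.

**Theorem VI.2** (Transfer of convergence rates).

*(i) Suppose that, for some $K,\rho>0$, all solutions of (1) on $\mathcal S_\mu$ satisfy*
$$
\mathcal E(p(t))\le K\mathrm e^{-\rho(t-s)}\mathcal E(p(s))\qquad(0\le s\le t).\tag{15}
$$
*Then, for every $\rho'\in(0,\rho)$, there are $K',h_0>0$ such that every admissible run with $h\le h_0$ satisfies*
$$\mathcal E(p_k)\le K'\mathrm e^{-\rho'kh}\mathcal E(p_0)\qquad(k\ge0).$$

*(ii) Let $\mu=0$, and consider (1) on $t\ge1$, with $t_k=1+kh$. Suppose that $t\gamma$, $t^2\dot\gamma$, $t^2c$, $t^3\dot c$, $tA$, and $t^2\dot A$ are bounded by $\Gamma$. Let*
$$\mathcal E_t(p)=t^2\big(P(x)-P(x_*)+\|v\|^2\big)+\|x-x_*\|^2+\|\xi-x_*\|^2 .$$
*Suppose that, for some $K>0$ and $\nu\ge0$, all solutions on $\mathcal S_0$ satisfy*
$$\mathcal E_t(p(t))\le K(t/s)^\nu\mathcal E_s(p(s))\qquad(1\le s\le t).$$
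*Then, for every $\nu'>\nu$, there is $K'$ such that every admissible run satisfies*
$$P(x_k)-P(x_*)\le K't_k^{\,\nu'-2}\mathcal E_1(p_0)\qquad(k\ge0).$$

*Proof.* For (i), let $C_1$ be the constant in Proposition V.1(iii) for horizon $1$. Fix $T>0$, and take $N=\lceil T/h\rceil$ and $M=\lfloor h^{-1/2}\rfloor$. The bounds on the coefficients are invariant under time shifts, so Theorem V.2 applies from any index $k$. As in the proof of Theorem VI.1, it gives
$$
\frac1M\sum_{j<M}\mathcal E(p_{k+N+j})\le K\mathrm e^{-\rho T}\frac1M\sum_{j<M}\mathcal E(p_{k+j})+C_T\sqrt h\,\mathcal E(p_k),
$$
where $C_T$ does not depend on $h$ or $k$. Applying Proposition V.1(iii) inside both windows,
$$
\mathcal E(p_{k+N+M})\le C_1\big(C_1K\mathrm e^{-\rho T}+C_T\sqrt h\big)\mathcal E(p_k).\tag{16}
$$
Choose $T$ large and then $h_0$ small, so that this factor is at most $\mathrm e^{-\rho'(T+2)}$. Each block lasts at most $T+2$. Iterating (16), and using Proposition V.1(iii) within each block, proves (i).

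For (ii), start at a grid time $s$ and rescale:
$$t=s(1+t'),\qquad v'=sv,\qquad P'=s^2P,\qquad h'=h/s .$$
The flow and the algorithm keep their form, and the new coefficients obey the bound $\Gamma$. The product $h^2L$ is unchanged, and $\mathcal E$ in the new variables equals $\mathcal E_s$.

The argument for (16) now gives a block that ends at a time $\hat s\in[(T+1)s,(T+3)s]$. Over this block, the weighted size $\mathcal E_{t_k}(p_k)$ grows at most by the factor
$$C_2K(T+2)^\nu+C_T\sqrt{h/s}.$$
The constant $C_2$ does not depend on $T$, because each window lasts no longer than its starting time. Choose $T$ and then $s_0$ so that the factor is at most $(T+1)^{\nu'}$ for $s\ge s_0$. It is then at most $(\hat s/s)^{\nu'}$. Iterate this bound, and use Proposition V.1(iii) before time $s_0$ and within each block. ∎

Suppose that a flow has exponent $\rho=c_0\sqrt\mu$. Taking $h=1/\sqrt{\tau L}$ in (i) gives an algorithm with contraction factor
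$$\exp\!\big(-(c_0-o(1))\sqrt{\mu/(\tau L)}\big)\qquad(L\to\infty)$$
per gradient evaluation. Thus the discretization is accelerated and retains the leading constant of the flow. For constant friction, $r=0$, and $\psi=0$, this agrees with the constants computed in [13].

### C. A Speed Limit for Flows

Drori and Taylor [22] determine the least worst-case value of $\|x_k-x_*\|^2/\|x_0-x_*\|^2$ on $\mathcal S_{\mu,L}$, over all deterministic methods that make $k$ first-order oracle calls. Its $k$-th root tends to $(1-\sqrt{\mu/L})^2$. Theorem VI.2 carries this bound over to continuous time.

**Corollary VI.3** (Optimal exponent of inertial flows). *Let $\mu>0$. If a flow (1) satisfies (15), then $\rho\le\sqrt{2\mu}$. Every positive $\rho<\sqrt{2\mu}$ is achieved by the heavy-ball flow with $\gamma=3\sqrt{\mu/2}$.*

*Proof.* Fix $\rho'\in(0,\rho)$ and $\tau\in(\frac12,1]$. For large $L$, run Algorithm 1 from rest with $h=1/\sqrt{\tau L}$. Then $\mathcal E(p_0)\le(L/2+r+1)\|x_0-x_*\|^2$. Theorem VI.2(i) and the bound of [22] give
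$$\frac{\rho'}{\sqrt{\tau L}}\le-2\log\big(1-\sqrt{\mu/L}\big).$$
Letting $L\to\infty$ gives $\rho'\le2\sqrt{\tau\mu}$. Now let $\tau\downarrow\frac12$ and $\rho'\uparrow\rho$. The statement about the heavy-ball flow is the known estimate of [14]; see also [13, Sec. 3]. ∎

Hence neither time-varying friction nor memory can improve the exponent of the best constant friction.

**Remark VI.4** (Scope of the results). The guarantee assumed for the flow must hold in every dimension and must not depend on $L$, since we do not control the dimension or the smoothness constant of $F$. On infinite horizons we lose an arbitrarily small amount in the exponent, which a flow-specific Lyapunov analysis may avoid. Flows with state-dependent coefficients or explicit Hessian damping are not covered. •

## VII. Conclusions

We have shown that the iterates of a Nesterov-type discretization are shadowed by exact trajectories of the underlying flow, at the stepsizes that acceleration requires. Worst-case guarantees therefore pass between flows and algorithms without reference to their proofs. It remains open to remove the averaging window at the full stepsize, and to remove the loss in the exponent of Theorem VI.2(ii). Other natural directions are to bound the smoothness of the shadowing objective, and to treat triggered stepsizes and hybrid flows.

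## Appendix

*Proof of Proposition V.1.* Put $s=\tau h^2$, so that $sL\le1$ and $x_{k+1}=y_k-sg_k$.

For (i), note that $g_k-\nabla f(y_k)\in\partial\psi(x_{k+1})$. Add the corresponding subgradient inequality, the strong convexity inequality for $f$ at $y_k$, and the smoothness bound for $f(x_{k+1})$. This gives
$$
P(z)\ge P_{k+1}+\langle g_k,z-x_{k+1}\rangle+\tfrac\mu2\|z-y_k\|^2-\tfrac{Ls^2}2\|g_k\|^2,\tag{A.1}
$$
which implies (7).

For (ii), we first show that, for $k\ge1$,
$$
\varphi_{k+1}-\varphi_k\le\langle g_k,x_{k+1}-x_k\rangle+\beta h^2\|g_k\|^2\tag{A.2}
$$
with a constant $\beta<\tau-\frac12$. In case (C), take $\varphi_k=P_k$ and $\beta=\ell/2$, and use (A.1) with $z=x_k$.

In case (S), take $\varphi_{k+1}=f(y_k)-\frac s2\|g_k\|^2$ and $\beta=0$. Smoothness and convexity give
$$P_{k+1}\le\varphi_{k+1}\le P_{k+1}+\tfrac s2\|g_k\|^2 .$$
Since $\nabla f$ is $(1/s)$-Lipschitz and $f$ is convex,
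$$
f(y_k)-f(y_{k-1})\le\langle g_k,y_k-y_{k-1}\rangle-\tfrac s2\|g_k-g_{k-1}\|^2 .
$$
Substituting $y_k-y_{k-1}=x_{k+1}-x_k+s(g_k-g_{k-1})$ gives (A.2).

Add $\frac12\|v_{k+1}\|^2-\frac12\|v_k\|^2$ to (A.2) and use (9). The result is
$$
H_{k+1}-H_k\le h\langle u_k,v_k\rangle-\big(\tau-\tfrac12-\beta\big)h^2\|g_k\|^2+(\tau-1)h^2\langle g_k,u_k\rangle+\tfrac{h^2}2\|u_k\|^2 .
$$
Young's inequality gives (8) with $\theta=(\tau-\frac12-\beta)/2$.

For (iii), apply (7) with $k=0$ and $z=x_0$. By Young's inequality,
$$
P_1+\tfrac s4\|g_0\|^2\le P_0+\|y_0-x_0\|^2/s\le C\mathcal E(p_0).
$$
Hence $S_k=H_k+\|x_k\|^2+\|\xi_k\|^2$ satisfies $S_1\le C\mathcal E(p_0)$. For $k\ge1$ we have $\|u_k\|^2+\|v_k\|^2\le CS_k$, so (8) gives $H_{k+1}\le H_k+ChS_k$. We also have
$$x_{k+1}-x_k=h\big((1-\tau)v_k+\tau v_{k+1}\big).$$
Together with the update of $\xi_k$, this gives $S_{k+1}\le(1+Ch)S_k$. Thus $\mathcal E(p_k)\le2S_k\le C\mathcal E(p_0)$ when $h\le kh\le T_0$. Finally, summing (8) and using $H_{k+1}\ge0$ bounds $\sum_{l\le k}h^2\|g_l\|^2$. ∎
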